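\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ve}{\varepsilon}
\newcommand{\proof}{\noindent\textsc{Proof: }}
\newcommand{\kasten}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\huge \bf A short proof of the area bound for \vspace{0.2cm}\\ surfaces in Riemannian manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.8cm}

\begin{quote}
{\bf Abstract: } Bangert and Kuwert proved that, in a compact Riemannian manifold without complete totally geodesic surfaces, every complete immersed surface has area at most $C\int|A|^2$, where $A$ is its second fundamental form. We give a short, self-contained proof, based on an integration by parts in the Codazzi equation and on Liouville's theorem. It applies without change to submanifolds of higher dimension.
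\end{quote}

\tableofcontents
\vspace{0.8cm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec1}

Throughout, $(M,\bar g)$ is a smooth, compact Riemannian manifold of dimension $n\geq 3$, and $2\leq k<n$. A smooth immersion $f:F\to M$ of a $k$-manifold induces on $F$ a metric $f^*\bar g$, a measure $\vol_k$, and a second fundamental form $A$ with values in the normal bundle. We call $f$ complete if the induced metric is complete. The extrinsic curvature energy
\begin{equation}\label{eqenergy}
E(f)=\frac12\int_F|A|^2\,d\vol_k\in[0,\infty]
\end{equation}
vanishes exactly for totally geodesic immersions. So a complete, totally geodesic immersion rules out any bound for the volume by a multiple of the energy. V.~Bangert and E.~Kuwert \cite[Theorem 1.1]{BK} showed that for surfaces this is the only obstruction.

\begin{theorem}[Area bound, Bangert--Kuwert]\label{thmarea}
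If there is no complete, totally geodesic immersion of a surface into $(M,\bar g)$, then all complete surface immersions $f:F\to M$ satisfy
$$
\vol_2(F)\leq C\,E(f),
$$
with a finite constant $C$ depending only on $(M,\bar g)$.
\end{theorem}

The hypothesis holds for generic metrics, as does its analogue for every $k$, see Murphy \& Wilhelm \cite{MW} for $n\geq4$ and Lytchak \& Petrunin \cite{LP} for all $n$. Earlier, A.~Mondino \cite{Mon} had obtained a mass bound for varifolds, assuming that there is no nonzero varifold with vanishing generalized second fundamental form. Related bounds under boundary conditions are due to Kuwert \& M\"uller \cite{KM} and Kuwert \& Zhang \cite{KZ}.

The only earlier proof of Theorem \ref{thmarea} that we know of is the original one. It constructs a totally geodesic surface from a sequence of intrinsic balls whose energy tends to zero. This requires upper and lower area bounds for such balls, control of their topology, Gromov--Hausdorff limits, and an extension of the Bol--Fiala estimates to Voronoi cells. Several of these steps are specific to dimension two.

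The proof given here needs none of these tools, and it yields a more general statement. Let $G_kM$ be the Grassmann bundle of $k$-planes in $TM$, and let $\tau:F\to G_kM$, $\tau(x)=df(T_xF)$, be the Gau{\ss} map of $f$. The planes in $\tau(F)$ are called tangent to $f$. For Borel sets $B\subseteq G_kM$ we put
$$
\mu_f(B)=\vol_k\big(\tau^{-1}(B)\big)\in[0,\infty].
$$

\begin{theorem}\label{thmgeneral}
Let $K\subseteq G_kM$ be a compact set of planes, none of which is tangent to a complete, totally geodesic immersion of a $k$-manifold. Then there is $C=C(M,\bar g,K)<\infty$ such that $\mu_f(K)\leq C\,E(f)$ for every complete immersion $f$ of a $k$-manifold into $M$.
\end{theorem}

Theorem \ref{thmarea} is the case $k=2$, $K=G_2M$. We do not treat the further results of \cite{BK}, such as Theorems 1.2 and 1.3 of that paper.

Here is the plan of the proof. We study the set $Z$ of planes that have no neighborhood $U$ with a uniform bound $\mu_f(U)\leq C\,E(f)$. By the Codazzi equation, the normal part of the ambient curvature along $f$ is a combination of first derivatives of $A$. In Section \ref{sec2} we integrate this equation by parts. The resulting estimate shows that the planes in $Z$ are invariant under the curvature tensor of $M$, and it is this step that replaces the two-dimensional analysis of \cite{BK}. The estimate in Section \ref{sec3} shows that a plane in $Z$ stays in $Z$ under parallel translation along any geodesic tangent to it. A set with these two properties consists of tangent planes of complete, totally geodesic immersions, see Section \ref{sec4}. The three facts are put together in Section \ref{sec5}.

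Two of the three steps rest on known ideas. The comparison of geodesics of $F$ with geodesics of $M$, averaged over the Liouville measure, is taken from \cite[Sections 2 and 3]{BK}. The result of Section \ref{sec4} is a special case of R.~Hermann's global version \cite{Her} of a theorem of \'E.~Cartan \cite{Car}. We include full proofs of both steps. Curvature invariance also serves as the obstruction to totally geodesic submanifolds in \cite{MW}. The strategy of studying the set where area bounds fail appears, for varieties of bounded mean curvature, in work of B.~White \cite{Whi}.

\medskip
{\bf Notation.} Manifolds have no boundary. From now on $f:F\to M$ is a complete immersion of a $k$-manifold, which need not be compact, orientable or of finite volume. The letter $C$ stands for finite positive constants that may change from line to line, but never depend on $F$ or $f$. We write $\bar\nabla$ for the Levi-Civita connection of $M$, and $\bar R(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$ for its curvature. The induced connections on the tangent and normal bundles of $F$ are both written $\nabla$. The unit sphere of a euclidean space $P$ is $SP$, and $\sigma$ is its rotation invariant probability measure. For a unit vector $v$ tangent to $M$ or to $F$, the geodesic of that manifold with initial velocity $v$ is $c_v$. If $P\in G_kM$ and $v\in SP$, then $P_v(t)\in G_kM$ is the parallel translate of $P$ along $c_v$ to $c_v(t)$.

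%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An estimate arising from the Codazzi equation}\label{sec2}

A plane $P\in G_kM$ is {\em curvature invariant} if $\bar R(P,P)P\subseteq P$. These planes form the zero set of the smooth function
$$
\rho:G_kM\to[0,\infty),\qquad \rho(P)=\sum_{i,j,l=1}^k\big|\big(\bar R(e_i,e_j)e_l\big)^\perp\big|^2,
$$
where $e_1,\dots,e_k$ is any orthonormal basis of $P$ and $\perp$ is the component orthogonal to $P$. In this section we bound $\mu_f$ away from this zero set.

\begin{proposition}\label{propcodazzi}
For every $\ve>0$ there is $C=C(M,\bar g,\ve)$ such that
$$
\mu_f(\{\rho>2\ve\})\leq C\,E(f).
$$
\end{proposition}

\proof Both sides are additive over the components of $F$, so we may assume that $F$ is connected. Consider the normal-valued tensor $T(X_1,X_2,X_3)=(\bar R(X_1,X_2)X_3)^\perp$ on $F$. It satisfies $|T|^2=\rho\circ\tau$, and
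\begin{equation}\label{eqT}
|T|\leq C,\qquad |\nabla T|\leq C(1+|A|).
\end{equation}
The first bound holds since $M$ is compact. To verify the second at $x\in F$, take local unit tangent fields $X_1,X_2,X_3$ and a local unit normal field $N$ whose $\nabla$-derivatives vanish at $x$. For unit vectors $Y\in T_xF$ we then have
$$
\langle(\nabla_YT)(X_1,X_2,X_3),N\rangle=Y\langle\bar R(X_1,X_2)X_3,N\rangle .
$$
The formulas of Gau{\ss} and Weingarten give $|\bar\nabla_YX_i|\leq|A|$ and $|\bar\nabla_YN|\leq|A|$ at $x$. By the product rule, the right hand side is thus bounded by $|\bar\nabla\bar R|+4|\bar R||A|$. This proves (\ref{eqT}).

In orthonormal components the Codazzi equation reads $T_{ijl}=\nabla_iA_{jl}-\nabla_jA_{il}$. As $T_{ijl}=-T_{jil}$, it follows that
\begin{equation}\label{eqcodazzi}
|T|^2=2\sum_{i,j,l}\langle\nabla_iA_{jl},T_{ijl}\rangle .
\end{equation}
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\ve]$ and $\chi=1$ on $[2\ve,\infty)$. Given an intrinsic ball $B(x_0,r)\subseteq F$, set
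$$
\eta=\max\{0,\,1-\mathrm{dist}_F(\cdot,B(x_0,r))\},\qquad u=\eta\cdot\chi(|T|^2).
$$
Since $F$ is complete, $u$ is a Lipschitz function with compact support. We have $0\leq u\leq1$, and (\ref{eqT}) yields $|\nabla u|\leq C(1+|A|)$ almost everywhere. Hence $|\nabla(u^2T)|\leq Cu(1+|A|)$, with $C$ independent of the ball. We multiply (\ref{eqcodazzi}) by $u^2$ and integrate by parts:
\begin{align*}
\ve\int_Fu^2\,d\vol_k\leq\int_Fu^2|T|^2\,d\vol_k
&=-2\int_F\sum_{i,j,l}\langle A_{jl},\nabla_i(u^2T)_{ijl}\rangle\,d\vol_k\\
&\leq C\int_F\big(u|A|+|A|^2\big)\,d\vol_k\\
&\leq\frac\ve2\int_Fu^2\,d\vol_k+C\,E(f).
\end{align*}
The last step is Young's inequality. The integral of $u^2$ is finite and can be absorbed, so $\int_Fu^2\,d\vol_k\leq C\,E(f)$. Since $u=1$ on $B(x_0,r)\cap\{\rho\circ\tau>2\ve\}$, the claim follows as $r\to\infty$.
\kasten

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
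\section{Propagation of volume bounds along geodesics}\label{sec3}

In this section we fix $t>0$ and $\varphi\in C^\infty(G_kM)$, and we allow constants to depend on both. We define a continuous function $\psi:G_kM\to[0,\infty)$ by
\begin{equation}\label{eqpsi}
\psi(P)=\int_{SP}\varphi\big(P_v(t)\big)^2\,d\sigma(v).
\end{equation}

\begin{proposition}\label{propflow}
There is $C=C(M,\bar g,\varphi,t)$ such that
$$
\int_{G_kM}\psi\,d\mu_f\leq2\int_{G_kM}\varphi^2\,d\mu_f+C\,E(f).
$$
\end{proposition}

We obtain this by averaging the following estimate along a single geodesic, which is a variant of \cite[Proposition 2.3]{BK}.

\begin{lemma}\label{lemmaode}
Let $x\in F$ and $w\in S(T_xF)$, and set $P=\tau(x)$, $v=df(w)$. Then
$$
\big|\varphi\big(P_v(t)\big)-\varphi\big(\tau(c_w(t))\big)\big|\leq C\int_0^t|A|(c_w(s))\,ds .
$$
\end{lemma}

\proof Let $V$ be the compact manifold of orthonormal $k$-frames $\xi=(\xi_1,\dots,\xi_k)$ in $TM$. We regard $\varphi$ as a function on $V$, by evaluating it on the span of $\xi$. The velocity of a curve $\xi(s)$ in $V$ with foot point curve $\gamma(s)$ is identified with the tuple $(\dot\gamma,\bar\nabla_s\xi_1,\dots,\bar\nabla_s\xi_k)$, and we give it the euclidean norm of this tuple. Let $\Phi_s$ be the flow of the smooth vector field $X(\xi)=(\xi_1,0,\dots,0)$ on $V$. It moves $\xi$ by parallel translation along $c_{\xi_1}$.

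Choose a $\nabla$-parallel orthonormal frame $e_1=\dot c_w,e_2,\dots,e_k$ of $TF$ along $c_w$, and put $\xi_j(s)=df(e_j(s))$. Then $\bar\nabla_s\xi_j=A(e_1,e_j)$, and hence $|\dot\xi-X(\xi)|\leq|A|\circ c_w$. The function $h(s)=\varphi(\Phi_{t-s}(\xi(s)))$ has the values $h(0)=\varphi(P_v(t))$ and $h(t)=\varphi(\tau(c_w(t)))$. Since $X$ is invariant under its own flow,
$$
h'(s)=d(\varphi\circ\Phi_{t-s})\big(\dot\xi(s)-X(\xi(s))\big).
$$
By compactness of $[0,t]\times V$ we get $|h'(s)|\leq C|A|(c_w(s))$ on $[0,t]$, and integration gives the claim.
\kasten

\noindent\textsc{Proof of Proposition \ref{propflow}:} Lemma \ref{lemmaode} and the Cauchy--Schwarz inequality imply
\begin{equation}\label{eqsquare}
\varphi\big(P_v(t)\big)^2\leq2\,\varphi\big(\tau(c_w(t))\big)^2+C\int_0^t|A|^2(c_w(s))\,ds .
\end{equation}
We integrate over the unit tangent bundle $SF$ with respect to the Liouville measure $d{\cal L}=d\sigma(w)\,d\vol_k(x)$. The left hand side gives $\int\psi\,d\mu_f$. As $F$ is complete, its geodesic flow exists for all times, and it preserves ${\cal L}$ by Liouville's theorem. Thus
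$$
\int_{SF}b(c_w(s))\,d{\cal L}(w)=\int_Fb\,d\vol_k
$$
for every $s$ and every measurable $b:F\to[0,\infty]$. By Tonelli's theorem, the right hand side of (\ref{eqsquare}) therefore integrates to $2\int\varphi^2\,d\mu_f+2Ct\,E(f)$.
\kasten

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of complete, totally geodesic immersions}\label{sec4}

We need the following form of the Cartan--Hermann criterion \cite{Car,Her}. Its proof consists of the classical Jacobi field argument, followed by a gluing in the Grassmann bundle as in \cite[Section 10]{BK}.

\begin{proposition}\label{propcartan}
Suppose that $Z\subseteq G_kM$ has the following properties.
\begin{itemize}
\item[\rm(a)] Every $P\in Z$ is curvature invariant.
\item[\rm(b)] If $P\in Z$, $v\in SP$ and $t>0$, then $P_v(t)\in Z$.
\end{itemize}
Then every $P\in Z$ is tangent to a complete, totally geodesic immersion of a $k$-manifold.
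\end{proposition}

\proof Let $r>0$ be the injectivity radius of $M$. For $P\in Z$ with foot point $p$ consider the embedded $k$-disk
$$
D_P=\{\exp_p(v)\mid v\in P,\ |v|<r\}.
$$
First we show that $D_P$ is totally geodesic, and that its tangent planes belong to $Z$. Let $v,y,z\in P$ with $|v|<r$. For small $|s|$ and $0\leq t\leq1$ set $\gamma(s,t)=\exp_p(t(v+sy))$. Let $P_t$ be the parallel translate of $P$ along $c=\gamma(0,\cdot)$. Then $\dot c(t)\in P_t$, and $P_t\in Z$ by (b).

The field $J=\partial_s\gamma(0,\cdot)$ solves the Jacobi equation $\bar\nabla_t^2J=\bar R(\dot c,J)\dot c$, with $J(0)=0$ and $\bar\nabla_tJ(0)=y\in P$. By (a) this linear equation restricts to the parallel subbundle $(P_t)$, so $J(t)\in P_t$. As $y$ varies, $J(1)$ runs through $T_{c(1)}D_P$. Comparing dimensions, we find $T_{c(1)}D_P=P_1\in Z$.

Now let $W(s,t)$ be the parallel translate of $z$ along $\gamma(s,\cdot)$. By the preceding paragraph, applied to $v+sy$, the vector $W(s,1)$ is tangent to $D_P$. At $s=0$, property (a) gives
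$$
\bar\nabla_t\bar\nabla_sW=\bar R(\dot c,J)W\in P_t .
$$
Since $\bar\nabla_sW(0,0)=0$ and $(P_t)$ is parallel, we obtain $\bar\nabla_sW(0,1)\in P_1=T_{c(1)}D_P$. So the second fundamental form of $D_P$ vanishes on the pair $J(1),W(0,1)$. Every pair of tangent vectors at a point of $D_P$ arises in this way, and hence $D_P$ is totally geodesic.

It remains to glue the disks. The sets $\hat D_P=\{T_qD_P\mid q\in D_P\}$, $P\in Z$, have union $Z$, and the foot point map $\pi$ sends $\hat D_P$ bijectively onto $D_P$. If $Q\in\hat D_P\cap\hat D_{P'}$, then the exponential image of a small ball about $0$ in $Q$ is an open submanifold of both $D_P$ and $D_{P'}$, because both are totally geodesic. So these bijections are smoothly compatible. They define on $Z$ the structure of a $k$-manifold, possibly with uncountably many components, in which each $\hat D_P$ is open. This manifold is Hausdorff, since its inclusion into $G_kM$ is continuous, and $\pi:Z\to M$ is a totally geodesic immersion with $d\pi(T_QZ)=Q$.

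Let $L$ be the component of this manifold that contains a given $P\in Z$, with the Riemannian metric $\pi^*\bar g$. Being connected and metrizable, $L$ is second countable. Each $Q\in L$ has the neighborhood $\hat D_Q$, which is isometric to $D_Q$. Hence all unit speed geodesics of $L$ starting at $Q$ exist on $[0,r)$. Since $r$ does not depend on $Q$, the manifold $L$ is complete, and $\pi|L$ is the required immersion.
\kasten

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems \ref{thmarea} and \ref{thmgeneral}}\label{sec5}

Call an open set $U\subseteq G_kM$ {\em controlled} if there is a constant $C$ such that $\mu_f(U)\leq C\,E(f)$ for all complete immersions $f$ of $k$-manifolds into $M$. Let $Z$ be the set of planes that lie in no controlled set.

\medskip
\noindent\textsc{Proof of Theorem \ref{thmgeneral}:} We check that $Z$ satisfies the hypotheses of Proposition \ref{propcartan}. By Proposition \ref{propcodazzi}, the open set $\{\rho>2\ve\}$ is controlled for each $\ve>0$. Hence $\rho=0$ on $Z$, which is (a).

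To prove (b), let $P\in G_kM$, $v\in SP$ and $t>0$, and suppose that $P_v(t)$ lies in a controlled set $U$. Choose a smooth function $\varphi:G_kM\to[0,1]$ with support in $U$ and $\varphi(P_v(t))=1$. The integrand in (\ref{eqpsi}) is continuous, nonnegative, and equal to $1$ at $v$. So $\delta=\psi(P)/2$ is positive, and Proposition \ref{propflow} gives
$$
\delta\,\mu_f(\{\psi>\delta\})\leq2\mu_f(U)+C\,E(f)\leq C\,E(f).
$$
Thus $\{\psi>\delta\}$ is a controlled set containing $P$. We have shown that $P_v(t)\notin Z$ implies $P\notin Z$, which is (b).

By Proposition \ref{propcartan} and the hypothesis on $K$, we have $K\cap Z=\emptyset$. So the compact set $K$ is covered by finitely many controlled sets. Adding their bounds yields $\mu_f(K)\leq C\,E(f)$.
\kasten

\noindent\textsc{Proof of Theorem \ref{thmarea}:} By hypothesis, Theorem \ref{thmgeneral} applies to the compact set $K=G_2M$. Hence $\vol_2(F)=\mu_f(G_2M)\leq C\,E(f)$.
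\kasten

\begin{remark}
{\em In the same way, $\vol_k(F)\leq C\,E(f)$ holds for $k\geq3$ whenever $M$ admits no complete, totally geodesic immersion of a $k$-manifold. In contrast, the positive lower bound for the energy of intrinsic balls in \cite[Theorem 1.2]{BK} does not extend to $k\geq3$. Indeed, the exponential image of a round $k$-sphere of small radius $\lambda$ about $0\in T_pM$ has total energy $O(\lambda^{k-2})$.}
\end{remark}

\begin{thebibliography}{9}

\bibitem{BK} V.~Bangert, E.~Kuwert, {\em An area bound for surfaces in Riemannian manifolds}, arXiv:1907.03457.

\bibitem{Car} \'E.~Cartan, {\em Le\c{c}ons sur la g\'eom\'etrie des espaces de Riemann}, 2nd ed., Gauthier-Villars, Paris, 1946.

\bibitem{Her} R.~Hermann, {\em Existence in the large of totally geodesic submanifolds of Riemannian spaces}, Bull. Amer. Math. Soc. {\bf 66} (1960), 59--61.

\bibitem{KM} E.~Kuwert, M.~M\"uller, {\em Curvature varifolds with orthogonal boundary}, arXiv:2203.08045.

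\bibitem{KZ} E.~Kuwert, X.~Zhang, {\em Curvature varifolds with given oriented boundary}, arXiv:2611.32962.

\bibitem{LP} A.~Lytchak, A.~Petrunin, {\em About every convex set in any generic Riemannian manifold}, arXiv:2103.15189.

\bibitem{Mon} A.~Mondino, {\em Existence of integral $m$-varifolds minimizing $\int|A|^p$ and $\int|H|^p$, $p>m$, in Riemannian manifolds}, arXiv:1010.4514.

\bibitem{MW} T.~Murphy, F.~Wilhelm, {\em Random manifolds have no totally geodesic submanifolds}, arXiv:1703.09240.

\bibitem{Whi} B.~White, {\em Controlling area blow-up in minimal or bounded mean curvature varieties}, arXiv:1207.3448.

\end{thebibliography}

\end{document}
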